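\documentclass[aps,prx,twocolumn,floatfix]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\br}{\mathbf r}
\newcommand{\bq}{\mathbf q}
\newcommand{\bo}{\mathbf 0}
\newcommand{\cV}{\mathcal V}
\newcommand{\tV}{\widetilde{\mathcal V}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A sign-changing dipolar tail forbids a first-order superfluid--stripe boundary in a molecular lattice quantum simulator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Microwave dressing can give lattice molecules the interaction \(V\cos 2\phi/r^3\).
For hard-core bosons with hopping \(t\), simulations on up to \(36\times36\) sites indicate a superfluid and a stripe solid separated by a first-order line, with no supersolid.
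We prove that such a line cannot exist in the thermodynamic limit.
An infrared sum rule shows that the filling is continuous in the chemical potential at every hopping and temperature, although the interaction has zero mean.
First-order points of the ground state are confined to a set of \(t/V\) of measure zero, and the condensate vanishes continuously at the edge of every density plateau.
After a generic, arbitrarily weak short-range correction of the pair potential, the entire density correlation function is continuous at all chemical potentials.
A sweep from superfluid to stripe solid must then meet a supersolid, or else pass through states in which both orders are arbitrarily weak.
In Gutzwiller theory with no restriction on the unit cell, we prove that all density order lies in the \((q,0)\) family and that a hard-core stripe supersolid occurs for every \(0.301\le t/V\le0.463\).
The length scales involved can be far larger than those simulated.
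\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Microwave shielding has made it possible to condense polar molecules and to shape the angular dependence of their interaction~\cite{Karman,Bigagli}.
Zhang recently studied the resulting lattice problem for hard-core bosons with the pair potential \(V\cos2\phi/r^3\)~\cite{Zhang}.
Quantum Monte Carlo simulations found an anisotropic superfluid and a lobe of stripe solids whose wave vectors lie in the family \((q,0)\).
Sharp jumps at \(t/V\simeq0.385\), and a two-sector histogram at the lobe tip \(t/V\simeq0.459\), were interpreted as a first-order boundary without a supersolid.
A later soft-core study found a stripe supersolid that disappears in the hard-core limit~\cite{ZhangSoft}.

Long-range forces restrict first-order transitions.
Spivak and Kivelson argued that an isotropic \(1/r^3\) repulsion in two dimensions makes an interface between different densities unstable, so that a microemulsion replaces phase separation~\cite{SK,JKS}.
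For bosons this microemulsion is expected to be supersolid~\cite{BP}, although its domains can be enormous~\cite{MB}.
The argument has also been discussed in simulations of tilted and in-plane lattice dipoles~\cite{ZhangTilted,Ohgoe}.
It assumes well-defined interfaces and decaying correlations.
The rigorous results known to us concern classical spins.
Following van Enter~\cite{vanEnter}, Biskup, Chayes, and Kivelson used spin-flip symmetry to prove that such a repulsion destroys the magnetization of the Ising model at zero field~\cite{BCK}.
Continuous spins are treated in Ref.~\cite{BC}.

These works leave two questions open for the molecular model.
The first is whether a density jump is excluded in a quantum system whose interaction is attractive in half of all directions, when no symmetry relates the competing phases.
The second is what continuity of the density implies for the quantities that distinguish the phases, namely the structure factor and the condensate.

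In this work we address both questions on the infinite lattice, with the full tail and without an expansion in \(t/V\).
Theorem~\ref{thm:density} excludes density jumps under a condition on the angular profile, and Proposition~\ref{prop:sharp} shows that the condition is sharp.
Theorem~\ref{thm:generic} goes beyond the density.
It excludes the first-order line of Ref.~\cite{Zhang} and, for generic short-range corrections, any jump of any density correlation along a sweep of the chemical potential.
Theorem~\ref{thm:supersolid} then shows that superfluid and stripe order of finite strength can meet only in a supersolid.
Finally, Theorem~\ref{thm:gutz} extends the quadratic Gutzwiller analysis of Ref.~\cite{Zhang} to global minimization.
Within that approximation it establishes a stripe supersolid at each of the couplings \(t/V=1/3\), \(0.385\), and \(0.459\) examined there.

Section~\ref{sec:model} defines the model and the order parameters, and Sec.~\ref{sec:picture} explains the mechanism.
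The statements and proofs are in Sec.~\ref{sec:results}.
Section~\ref{sec:implementation} treats molecular parameters and finite samples, and Sec.~\ref{sec:discussion} describes what remains open.

\section{Model and Variational Approach}
\label{sec:model}

We consider hard-core bosons on \(\mathbb Z^2\) with
\begin{align}
H={}&-t\sum_{\langle i,j\rangle}(b_i^\dagger b_j+\mathrm{H.c.})-\mu\sum_i n_i
\nonumber\\
&+\sum_{i<j}\cV(\br_i-\br_j)\,n_in_j ,
\label{eq:H}\\
\cV(\br)={}&\frac{V_0+V\cos2\phi}{r^3}+u(\br).
\label{eq:V}
\end{align}
Here \(\br=(x,y)\) has polar coordinates \((r,\phi)\), \(t\ge0\), \(V\ge0\), and \(\cV(\bo)=0\).
The lattice Fourier transform of \(\cV\) is \(\tV(\bq)\).
The short-range correction \(u(\br)=u(-\br)\) is arbitrary, provided that
\begin{equation}
E=|V_0|+V+\sum_{\br}r\,|u(\br)|<\infty .
\end{equation}
The tail enters our results through
\begin{equation}
\Gamma=2V_0+\tfrac23V .
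\label{eq:Gamma}
\end{equation}
We assume \(\Gamma>0\), except in Proposition~\ref{prop:sharp}.
The model of Ref.~\cite{Zhang} has \(V_0=0\), \(u=0\), and \(\Gamma=2V/3\). We call it the \emph{pure model}.

A translation-invariant state \(\omega\) has filling \(n=\avg{n_\bo}\), hopping expectation
\(\tau=\sum_{\alpha=x,y}\langle b_\bo^\dagger b_{\mathbf e_\alpha}+\mathrm{H.c.}\rangle\),
and entropy per site \(s\).
A crystal is represented by the average of its translates.
At temperature \(T\ge0\) the grand potential per site is
\begin{equation}
f_\mu(\omega)=-t\tau-\mu n+\frac12\sum_{\br}\cV(\br)\avg{n_\bo n_\br}-Ts .
\label{eq:f}
\end{equation}
Its minimizers are the equilibrium states, called ground states when \(T=0\).
The pressure is \(p(\mu)=-\min f_\mu\).

We use the following standard facts about absolutely summable interactions~\cite{Israel,BR}.
The invariant states form a compact convex set.
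The entropy \(s\) is affine and upper semicontinuous, and it is the infimum over rectangles of the entropy per site.
The equilibrium states therefore form a nonempty compact convex set whose extreme points are ergodic, meaning that they are not mixtures of other invariant states.
Limits of equilibrium states along convergent couplings are equilibrium states.
So are the limits of Gibbs states on growing \(L\times L\) tori, including the choice \(T\propto1/L\) of Ref.~\cite{Zhang}.

Let \(\omega,\omega'\) be equilibrium states at \(\mu,\mu'\), with fillings \(n,n'\).
Since \(f_{\mu'}(\omega')\le f_{\mu'}(\omega)\), we have
\begin{equation}
0\le f_\mu(\omega')+p(\mu)\le(\mu-\mu')(n-n').
\label{eq:excess}
\end{equation}

In infinite volume the structure factor is the positive measure \(S\) on the Brillouin zone defined by
\begin{equation}
C(\br)=\avg{n_\bo n_\br}-n^2=\int e^{i\bq\cdot\br}\,dS(\bq).
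\end{equation}
Its total mass is \(n(1-n)\le1/4\).
The stripe-family weight and the condensate density are
\begin{align}
S_x^\star&=S(\{q_y=0\})=\lim_{Y\to\infty}\frac1Y\sum_{y=1}^YC(0,y),
\\
n_c&=\lim_{L\to\infty}\frac1{L^4}\sum_{i,j\in[1,L]^2}\langle b_i^\dagger b_j\rangle .
\end{align}
Theorem~\ref{thm:density} shows that \(\bq=\bo\) carries no weight in equilibrium, so \(S_x^\star\) is the infinite-volume form of the family sum in Ref.~\cite{Zhang}.
In an ergodic state \(n_c=|\avg{b_\bo}|^2\).
We identify superfluid order with \(n_c>0\).
A \emph{stripe supersolid} is an ergodic ground state with \(n_c>0\) and \(S_x^\star>0\).
Ergodicity excludes the false signal produced by a mixture of a superfluid and a solid.

Both order parameters are masses of closed sets: \(S_x^\star\) under \(S\), and \(n_c\) under the momentum distribution.
These measures depend weakly continuously on the state.
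Both order parameters are therefore upper semicontinuous, so a lower bound on either one survives a limit of states.

\section{Physical Picture}
\label{sec:picture}

The interaction of the pure model sums to zero over the plane.
An interface, however, is sensitive to the interaction between lines parallel to it, and that does not vanish.

To compute it, write \(\cos2\phi/r^3=2x^2/r^5-1/r^3\).
For \(x,k>0\), the cosine transforms in \(y\) of \(r^{-3}\) and \(r^{-5}\) are \(2kK_1(kx)/x\) and \(2k^2K_2(kx)/3x^2\), where \(K_\nu\) is the modified Bessel function.
Using \(K_2(z)=K_0(z)+2K_1(z)/z\) and Poisson summation, we obtain for \(x\ge1\)
\begin{align}
G_x(k)&\equiv\sum_{y\in\mathbb Z}\frac{V_0+V\cos2\phi}{r^3}\cos ky
\nonumber\\
&=\frac1{x^2}\sum_{m\in\mathbb Z}\Phi\bigl(|k+2\pi m|\,x\bigr),
\label{eq:G}\\
\Phi(z)&=\tfrac43Vz^2K_0(z)+\Gamma zK_1(z).
\label{eq:Phi}
\end{align}
Here \(\Phi(0)=\Gamma\), and both \(\Phi\) and \(\Phi'\) are \(O(Ee^{-z/2})\).
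Two distant columns thus repel with energy \(\Gamma/x^2\) per unit length.

The proofs make three ideas precise.
First, suppose that phases with a density difference \(\Delta n\) coexist.
Divide the plane into strips of width \(\ell\) parallel to \(y\), and choose the phase of each strip independently.
Per unit length, a cut costs a bounded local energy and gains about \(\Gamma(\Delta n/2)^2\ln\ell\).
The gain wins for large \(\ell\).
This is the mechanism of Ref.~\cite{SK}, applied to a favorable orientation.

Second, the Clausius--Clapeyron relation along a first-order line reads \(\Delta n\,d\mu+\Delta\tau\,dt=0\).
If \(\Delta n=0\), the line must run at constant \(t\), and almost every sweep of \(\mu\) misses it.
The same reasoning applies to each matrix element \(u(\br)\), and hence to each density correlation.

Third, the sets on which the two order parameters are at least a given constant are closed.
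If they cover a sweep, they overlap.
At an overlap point all ground states have the same structure factor, so the condensed state has stripes too.

\section{Results}
\label{sec:results}

\subsection{Infrared sum rule and continuity of the filling}

Write \(\|\bq\|=\max(|q_x|,|q_y|)\) for \(\bq\in[-\pi,\pi]^2\).

\begin{theorem}
\label{thm:density}
There is an absolute constant \(c_0\) such that the following holds for any \(B\ge t+c_0E\), at all \(\mu\) and all \(T\ge0\).
Every equilibrium state satisfies
\begin{equation}
\int_{\|\bq\|\le1}\ln\frac1{\|\bq\|}\,dS(\bq)\le\frac B\Gamma .
\label{eq:sumrule}
\end{equation}
All equilibrium states at a given \(\mu\) have the same filling \(n(\mu)\).
For \(|\mu-\mu'|\le h<B\),
\begin{equation}
|n(\mu)-n(\mu')|\le w(h)\equiv\sqrt{\frac{8B}{\Gamma\ln(B/h)}} .
\label{eq:modulus}
\end{equation}
\end{theorem}

Since nothing is assumed about the decay of correlations, the proof needs an estimate of the cut energy that is uniform in momentum.

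\begin{lemma}
\label{lem:F}
For an integer \(\ell\ge1\), let
\begin{align*}
F_\ell(\bq)&=\sum_{x\ge1}\sum_y\min(x,\ell)\,\cV(\br)\cos(\bq\cdot\br),\\
R_\ell(\bq)&=\max\{1,\min(\ell,1/\|\bq\|)\}.
\end{align*}
Then \(|F_\ell(\bq)-\Gamma\ln R_\ell(\bq)|\le4c_0E\) for an absolute constant \(c_0\).
\end{lemma}

\begin{proof}
The correction \(u\) contributes at most \(E\).
The dipolar part is even in \(y\), so Eq.~\eqref{eq:G} applies, and its terms with \(m\ne0\) decay exponentially in \(x\).
Hence
\[
F_\ell=\sum_{x\ge1}\frac{\min(x,\ell)}{x^2}\,\Phi(|q_y|x)\cos q_xx+O(E).
\]
Put \(R=R_\ell(\bq)\), so that \(R\le\ell\) and \(\|\bq\|\le\pi/R\).
For \(x\le R\) the summand is \(\Gamma/x+O(E/R)\).
These terms give \(\Gamma\ln R+O(E)\).

For \(x>R\), at least one of three cases holds.
If \(\ell=R\), the sum is bounded by \(O(E)\sum_{x>R}R/x^2=O(E)\).
If \(|q_y|\ge1/R\), it is bounded by \(O(E)\sum_{x>R}e^{-x/2R}/x=O(E)\).
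If \(|q_x|\ge1/R\), the partial sums of \(\cos q_xx\) are at most \(\pi R\) in magnitude.
The coefficient of the cosine is a decreasing factor bounded by \(1/R\), times a factor whose size and total variation are \(O(E)\).
Summation by parts again gives \(O(E)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let \(\omega\) be any invariant state, with excess \(\varepsilon=f_\mu(\omega)+p(\mu)\).
Partition the lattice into strips of \(\ell\) columns.
Take the product of the restrictions of \(\omega\) to the strips, and average it over the \(\ell\) positions of the partition.
This defines an invariant state \(\omega_\ell\).
A product of marginals is used in the same way to prove the thermal area law~\cite{Wolf}.

The filling and the hopping along \(y\) are unchanged.
The entropy per site of a strip is at least \(s(\omega)\), so \(s(\omega_\ell)\ge s(\omega)\).
On a cut bond the hopping expectation changes from at most \(1\) to \(2|\avg{b_\bo}|^2\ge0\), which costs at most \(t/\ell\) per site.
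Two sites at displacement \(\br\) lie in different strips with probability \(\min(|x|,\ell)/\ell\), and they then lose their correlation \(C(\br)\).
Therefore
\[
-\varepsilon\le f_\mu(\omega_\ell)-f_\mu(\omega)\le\frac1\ell\left[t-\int F_\ell\,dS\right].
\]
Since \(S\) has mass at most \(1/4\), Lemma~\ref{lem:F} gives
\begin{equation}
\Gamma\int\ln R_\ell(\bq)\,dS(\bq)\le B+\ell\varepsilon .
\label{eq:master}
\end{equation}
In equilibrium \(\varepsilon=0\), and monotone convergence as \(\ell\to\infty\) proves Eq.~\eqref{eq:sumrule}.

Now apply Eq.~\eqref{eq:master} to the equal mixture of equilibrium states at \(\mu\) and \(\mu'\).
Its correlation function is the average of the two correlation functions plus the constant \((n-n')^2/4\).
Its structure factor thus has at least that mass at \(\bq=\bo\).
By Eq.~\eqref{eq:excess}, \(\varepsilon\le h/2\), so
\[
\tfrac14\Gamma(n-n')^2\ln\ell\le B+\ell h/2 .
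\]
The choice \(\ell=\lceil B/h\rceil\le2B/h\) gives Eq.~\eqref{eq:modulus}.
For \(\mu=\mu'\), letting \(h\to0\) gives \(n=n'\).
\end{proof}

The hypothesis \(\Gamma>0\) allows a tail that is attractive on average, down to \(V_0>-V/3\).
It cannot be weakened.

\begin{proposition}
\label{prop:sharp}
If \(\Gamma\le0\), then for every \(t\) there is a nearest-neighbor attraction \(u\) for which the ground-state filling jumps from \(0\) to \(1\).
\end{proposition}

\begin{proof}
First take \(u=0\).
The second spatial derivatives of \(\cV(\br)[\cos(\bq\cdot\br)-1]\) are \(O(|\bq|^2/r^3)\), and its integral over the cell at the origin is \(O(|\bq|^2)\).
By the midpoint rule, its lattice sum equals its integral up to \(O(|\bq|^2)\).
Integration in polar coordinates gives
\[
\tV(\bq)-\tV(\bo)=-2\pi|\bq|\left(V_0+\tfrac13V\cos2\phi_\bq\right)+O(|\bq|^2).
\]
The first term is nonnegative when \(\Gamma\le0\).
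After adding a sufficiently strong nearest-neighbor attraction, we therefore have
\(\tV(\bq)-\tV(\bo)\ge4t\sum_\alpha(1-\cos q_\alpha)\) for all \(\bq\).

The operator inequality \(b_i^\dagger b_j+\mathrm{H.c.}\le(n_i-n_j)^2\) gives \(\tau\le2\int\sum_\alpha(1-\cos q_\alpha)\,dS\).
At \(T=0\) and \(\mu=\tV(\bo)/2\), it follows that
\[
f_\mu=-t\tau+\frac12\int[\tV(\bq)-\tV(\bo)]\,dS\ge0 .
\]
The empty and full lattices both attain zero.
\end{proof}

\subsection{Absence of first-order lines}

Convexity alone makes the pressure differentiable at almost every \emph{point} of a phase diagram, which is compatible with first-order lines.
The next theorem gives differentiability along almost every \emph{entire sweep} of \(\mu\).

To define a generic correction, fix any admissible \(u_0\) and any numbers \(\sigma_\br=\sigma_{-\br}>0\) with \(\sum_\br r\sigma_\br<\infty\).
They may be arbitrarily small and may decay arbitrarily fast.
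Set
\begin{equation}
u(\br)=u_0(\br)+\sigma_\br\xi_\br ,
\label{eq:generic}
\end{equation}
where the \(\xi_\br=\xi_{-\br}\) are otherwise independent and uniform on \([-1,1]\).
Every realization is a translation-invariant pair potential, so no spatial disorder is introduced.

\begin{theorem}
\label{thm:generic}
(a) Fix \(\cV\) and \(T\ge0\).
For almost every \(t>0\) the following holds at all \(\mu\): the equilibrium states share one value of \(\tau\), and this value is continuous in \(\mu\).
At fixed \(t\), the same holds for \(s\) at almost every \(T>0\).

(b) Fix \(t\ge0\) and \(T\ge0\), and let \(u\) be given by Eq.~\eqref{eq:generic}.
With probability one the following holds at all \(\mu\): the equilibrium states share one structure factor, and every \(C(\br)\) is continuous in \(\mu\).
\end{theorem}

\begin{proof}
Let \(\lambda\) be one of the parameters \(t\), \(T\), or \(u(\br)=u(-\br)\).
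It enters \(-f_\mu\) as \(\lambda A(\omega)\), where \(A\) is \(\tau\), \(s\), or \(-\avg{n_\bo n_\br}\).
In each case \(|A|\le2\), so \(p(\mu,\lambda)\) is convex and \(2\)-Lipschitz in \(\lambda\).

Fix \(\delta>0\), a compact interval \(I\) of chemical potentials, and a compact interval \(J\) in the interior of the range of \(\lambda\).
Choose \(B\) so that Theorem~\ref{thm:density} holds throughout \(J\).
Call \(\lambda\in J\) exceptional if, for some \(\mu_0\in I\), two equilibrium states satisfy \(A(\omega_+)-A(\omega_-)\ge\delta\).

These two states have the same filling \(n\).
Using them as trial states gives, for small \(a>0\),
\[
p(\mu,\lambda\pm a)\ge p(\mu_0,\lambda)+(\mu-\mu_0)n\pm aA(\omega_\pm).
\]
For \(|\mu-\mu_0|\le h\), Eqs.~\eqref{eq:excess} and \eqref{eq:modulus} give
\[
p(\mu,\lambda)\le p(\mu_0,\lambda)+(\mu-\mu_0)n+h\,w(h).
\]
Take \(h\) small and \(a=4h\,w(h)/\delta\). Then
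\begin{align}
D(\mu,\lambda)&\equiv p(\mu,\lambda+a)+p(\mu,\lambda-a)-2p(\mu,\lambda)
\nonumber\\
&\ge a\delta-2h\,w(h)=a\delta/2 .
\label{eq:second}
\end{align}

For each fixed \(\mu\), convexity gives \(D\ge0\).
The integral of \(D\) over \(J\) reduces to boundary terms, so the Lipschitz bound gives \(\int_JD\,d\lambda\le4a^2\).
The set of \(\lambda\) that obey Eq.~\eqref{eq:second} at this \(\mu\) therefore has measure at most \(8a/\delta\).
Now cover \(I\) by a grid of spacing \(h\).
Every exceptional \(\lambda\) obeys Eq.~\eqref{eq:second} at some grid point, so the exceptional set has outer measure at most
\[
\left(\frac{|I|}h+2\right)\frac{8a}\delta=\frac{32\,(|I|+2h)}{\delta^2}\,w(h).
\]
This tends to zero with \(h\).
A countable union over \(\delta\), \(I\), and \(J\) shows that, for almost every \(\lambda\), the value of \(A\) is unique at all \(\mu\).

For continuity, let \(\mu_j\to\mu\).
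Any limit point of the corresponding values of \(A\) is a subgradient of \(p(\mu,\cdot)\) at \(\lambda\).
The one-sided derivatives of \(p(\mu,\cdot)\) are attained by equilibrium states~\cite{Israel}, so they coincide with the unique value of \(A\).
This proves (a).

For (b), fix \(\br\), \(\delta\), and \(I\).
By compactness of the state space, the set of sequences \(\xi\) for which \(\avg{n_\bo n_\br}\) takes two values at least \(\delta\) apart at some \(\mu\in I\) is closed in the product topology.
We have shown that each of its sections in the variable \(\xi_\br\) has measure zero.
Fubini's theorem gives it probability zero, and a countable union over \(\br\), \(\delta\), and \(I\) gives uniqueness of all \(C(\br)\).
Continuity follows as in (a).
\end{proof}

We call an interaction \emph{generic} if it satisfies the conclusion of part (b).

Part (a) applies to the pure model itself.
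For almost every \(t/V\), the ground-state filling and hopping energy are unique and continuous at all \(\mu\).
By Eq.~\eqref{eq:f}, so is the interaction energy.
A connected curve of first-order points in the \((t/V,\mu/V)\) plane projects onto an interval of \(t/V\) of measure zero, so it must lie at constant \(t/V\).
The sides of the stripe lobe therefore cannot be first-order lines.
A first-order point at the tip, where both phases have \(n=1/2\), remains allowed.

\subsection{The superfluid--stripe boundary}

In this subsection \(T=0\).
For an incompressible solid, neither an exceptional set nor a generic correction is needed.

\begin{proposition}
\label{prop:plateau}
Suppose that \(n(\mu)=n_*\) on a bounded interval \((\mu_-,\mu_+)\).
Then the ground states at the edges \(\mu_\pm\) are exactly those of the interior.
Moreover, every ground state at any \(\mu\) satisfies
\begin{equation}
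n_c\le\frac{4M}{\mu_+-\mu_-}\,|n(\mu)-n_*|,
\label{eq:onset}
\end{equation}
where \(M=8t+4\max|\mu_\pm|+2\sum_\br|\cV(\br)|\).
In particular, \(n_c\to0\) as \(\mu\to\mu_\pm\).
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:density}, all ground states at the edges have filling \(n_*\).
Equation~\eqref{eq:excess} then proves the first claim.

An affine upper semicontinuous function attains its maximum on a compact convex set at an extreme point.
It therefore suffices to prove Eq.~\eqref{eq:onset} for an ergodic ground state.
After a global phase rotation, it has \(\avg{b_\bo}=\sqrt{n_c}\).
Identify \(b_j=S_j^-\) and \(n_j=S_j^z+1/2\), and rotate all spins by an angle \(\theta\) about the \(S^y\) axis.
The resulting state \(\omega_\theta\) has filling
\[
\tfrac12+(n-\tfrac12)\cos\theta+\sqrt{n_c}\,\sin\theta .
\]
Let \(\mu'\) be the edge farther from \(\mu\), and set \(g(\theta)=f_{\mu'}(\omega_\theta)+p(\mu')\ge0\).
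Since \(f_\mu(\omega_\theta)\) is stationary at \(\theta=0\), we have \(|g'(0)|=|\mu-\mu'|\sqrt{n_c}\).
Equation~\eqref{eq:excess} gives \(g(0)\le|\mu-\mu'|\,|n-n_*|\).

The function \(f_{\mu'}(\omega_\theta)\) is a trigonometric polynomial of degree two bounded by \(M/4\), so Bernstein's inequality gives \(|g''|\le M\).
A nonnegative function with this bound obeys \(g'(0)^2\le2Mg(0)\).
Together with \(|\mu-\mu'|\ge(\mu_+-\mu_-)/2\), this proves Eq.~\eqref{eq:onset}.
\end{proof}

The absence of a condensate inside a plateau is known; see Tasaki and Watanabe~\cite{TW} and the references there.
With short-range forces the condensate can still jump at the edge, together with the density.
Theorem~\ref{thm:density} removes that possibility.

We next allow an arbitrary stripe phase, including one whose wave vector drifts with filling.

\begin{theorem}
\label{thm:supersolid}
Let the interaction be generic, let \(I\) be a compact interval of chemical potentials, and let \(c>0\).
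Suppose that at each \(\mu\in I\) some ground state has \(n_c\ge c\) or \(S_x^\star\ge c\), and that each case occurs somewhere in \(I\).
Then at some \(\mu_*\in I\) there is an ergodic ground state with both \(n_c\ge c\) and \(S_x^\star\ge c\).
\end{theorem}

\begin{proof}
Let \(I_{\rm SF}\) be the set of \(\mu\in I\) at which some ground state has \(n_c\ge c\).
Define \(I_{\rm st}\) in the same way using \(S_x^\star\).
Both sets are closed, because limits of ground states are ground states and the order parameters are upper semicontinuous.
They are nonempty and cover the connected set \(I\), so they share a point \(\mu_*\).

The maximum of \(n_c\) over the ground states at \(\mu_*\) is at least \(c\), and it is attained by an ergodic state.
By genericity, this state has the same structure factor as every other ground state at \(\mu_*\).
Hence it also has \(S_x^\star\ge c\).
\end{proof}

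Thus a sweep from a superfluid to a stripe solid that avoids supersolids must pass through ground states in which both order parameters are arbitrarily small.
For the pure model the same proof leaves one further possibility, an accidental degeneracy of two distinct states at \(\mu_*\).
These states would have equal fillings and, for almost every \(t/V\), equal hopping and interaction energies.
By Proposition~\ref{prop:plateau}, neither could belong to a plateau.

One consequence is independent of how superfluidity is defined.
For every \(Y\), positivity of the Fej\'er kernel gives
\begin{equation}
\frac1{Y^2}\sum_{y,y'=1}^YC(0,y-y')\ge S_x^\star .
\label{eq:window}
\end{equation}
For a generic interaction the left side is continuous in \(\mu\), at any temperature.
As a stripe-ordered point is approached from outside the stripe phase, stripe correlations must therefore extend over arbitrarily long distances.

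\subsection{Stripe-family selection and supersolidity in Gutzwiller theory}

We now decide the alternative in Gutzwiller theory, for the pure model at \(T=0\) and \(t>0\).
We set \(V=1\).
A product state is specified by densities \(\rho_j\in[0,1]\) and amplitudes
\(\psi_j=\avg{b_j}=e^{i\varphi_j}\sqrt{\rho_j(1-\rho_j)}\).
Mean-field studies of dipolar bosons usually compare a finite list of unit cells~\cite{WuTu,Koziol}.
We minimize Eq.~\eqref{eq:f} over all translation-invariant probability distributions of product states.
This includes every period and also aperiodic profiles.
The resulting pressure is denoted by \(p_G\).

This class of states is compact and convex, and it is preserved by the strip construction and by spin rotations.
Theorem~\ref{thm:density} and Proposition~\ref{prop:plateau} therefore hold within it, with the same proofs.

By Eq.~\eqref{eq:G}, the interaction between two columns is
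\begin{equation}
W(x)=G_x(0)=\frac2{3x^2}+d(x),\qquad x\ge1 .
\label{eq:W}
\end{equation}
The remainder \(d\) is a positive combination of \(K_0(2\pi mx)\) and \(K_1(2\pi mx)/x\) with \(m\ge1\).
It is positive, decreasing, and convex.
Since \(e^zK_\nu(z)\) decreases, it obeys \(d(x+1)\le e^{-2\pi}d(x)\).
The interaction within a column sums to \(-2\zeta(3)\), and \(\sum_\br\cV(\br)=0\).
Hence \(\sum_{x\ge1}d(x)=\zeta(3)-\pi^2/9<0.1055\), which implies \(\sum_{j\ge1}j\,d(2j)<2\times10^{-4}\).
Alternating full and empty columns have interaction energy \(-t_c\) per site, where
\begin{equation}
t_c=\frac{\zeta(3)}2-\frac{\pi^2}{72}-\frac12\sum_{j\ge1}d(2j).
\end{equation}
These bounds give \(0.4638<t_c<0.4640\).

\begin{theorem}
\label{thm:gutz}
(a) For every \(t\) and \(\mu\), the density profile of every Gutzwiller minimizer is independent of \(y\).

(b) Let \(\zeta(3)/4<t<t_c\), where \(\zeta(3)/4=0.3005\ldots\).
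There is an open interval of \(\mu\) on which every ergodic Gutzwiller minimizer is a stripe supersolid, with \(\psi_j\ne0\) at all sites.
The filling increases strictly on this interval.
\end{theorem}

\begin{proof}
(a) We use positivity of the kernel between rows, as is done for classical dipoles in Ref.~\cite{GLL}.
Since \(\cV(x,y)=-\cV(y,x)\),
\[
\tV(q_x,q_y)-\tV(q_x,0)=2\sum_{y\ge1}G_y(q_x)(1-\cos q_yy).
\]
By Eqs.~\eqref{eq:G} and \eqref{eq:Phi}, this is strictly positive for \(q_y\ne0\).
Let \(\nu\) be the spectral measure of the random profile \(\rho\), so that the interaction energy is \(\frac12\int\tV\,d\nu\).

Copy row \(0\) onto every row.
This replaces \(\tV(\bq)\) by \(\tV(q_x,0)\) in the integral.
It preserves the filling and the hopping along \(x\).
By the Cauchy--Schwarz inequality, it does not reduce the hopping along \(y\).
The energy therefore falls strictly unless \(\nu\) is supported on \(q_y=0\), which means that \(\rho\) is independent of \(y\).

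(b) We compare \(p_G\) with the best uniform state and the best classical state, where classical means that all \(\rho_j\in\{0,1\}\).
A uniform state has optimal energy \(-4tn(1-n)-\mu n\).
For \(|\mu|<4t\), minimization gives
\begin{equation}
\mu=-4t(1-2n),\qquad p_{\rm u}=4tn^2 .
\label{eq:uniform}
\end{equation}

By the argument of (a), an optimal classical state consists of full and empty columns.
At filling \(n\), the distance from a full column to its \(j\)th successor has mean \(j/n\).
Let \(\overline W\) be the piecewise linear interpolation of \(W\), which is convex.
By Jensen's inequality, the interaction energy is at least
\begin{equation}
e_{\rm cl}(n)=-\zeta(3)\,n+n\sum_{j\ge1}\overline W(j/n).
\label{eq:ecl}
\end{equation}
Equality holds for the most homogeneous pattern, with full columns at \(\lfloor i/n\rfloor\), \(i\in\mathbb Z\)~\cite{Hubbard,PU}.
Thus \(p_{\rm cl}(\mu)=\max_n[\mu n-e_{\rm cl}(n)]\).

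At \(\mu=0\) we have \(p_{\rm u}=t<t_c\le p_{\rm cl}\).
At \(\mu=-\zeta(3)\) we have \(p_{\rm cl}=0<p_{\rm u}\).
The two pressures therefore take a common value \(p_1\) at some \(\mu_1\in(-\zeta(3),0)\).
We claim that \(p_G(\mu_1)>p_1\).

Suppose not.
Both states are then Gutzwiller minimizers, so Theorem~\ref{thm:density} forces them to have the same filling \(n\).
By Eq.~\eqref{eq:uniform}, \(0<n<1/2\).
Choose the integer \(k\ge2\) with \(1/(k+1)\le n<1/k\).
Optimality of the classical state requires \(\mu_1\le e_{\rm cl}'(n^+)\).
Since \(j/n>jk\), Eq.~\eqref{eq:ecl} and convexity of \(\overline W\) give
\begin{align}
p_1&\le n\,e_{\rm cl}'(n^+)-e_{\rm cl}(n)
\nonumber\\
&\le\sum_{j\ge1}j\,[W(jk)-W(jk+1)] .
\label{eq:pk}
\end{align}

If \(k=2\), summing the series gives
\[
p_1\le\frac13\left(\frac{\pi^2}8-\ln2\right)+2\times10^{-4}<0.181 .
\]
On the other hand, Eq.~\eqref{eq:uniform} and \(n\ge1/3\) give \(|\mu_1|=p_1(1-2n)/n^2\le3p_1\).
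The alternating pattern gives \(p_1\ge t_c-|\mu_1|/2\).
Hence \(p_1\ge2t_c/5>0.185\), a contradiction.

If \(k\ge3\), keep the term \(j=1\) in Eq.~\eqref{eq:pk}, and use \(m^{-2}-(m+1)^{-2}\le2m^{-3}\) in the others.
This gives
\begin{align*}
(k+1)^2p_1\le{}&\frac{2(2k+1)}{3k^2}+\frac{4(k+1)^2}{3k^3}\left(\frac{\pi^2}6-1\right)\\
&+10^{-4},
\end{align*}
where the last term bounds the contribution of \(d\).
The right side decreases with \(k\) and is below \(1.03\) at \(k=3\).
But Eq.~\eqref{eq:uniform} gives \((k+1)^2p_1\ge4t>\zeta(3)>1.2\).
This contradiction completes the proof of the claim.

By continuity, \(p_G>\max(p_{\rm u},p_{\rm cl})\) on an open interval around \(\mu_1\).
An ergodic minimizer there is neither uniform nor classical.
By (a), its \(S_x^\star\) equals the variance of \(\rho_\bo\), which is positive.

Suppose that a site with \(\psi=0\) adjoins a site with \(\psi\ne0\) with positive probability.
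Align all phases, which does not raise the energy, and give every site with \(\psi=0\) a small amplitude \(\eta\).
The hopping gain is of order \(\eta\), while the densities change by \(O(\eta^2)\).
This contradicts minimality.
As the state is ergodic and not classical, all \(\psi_j\) are nonzero.
Minimality then forces their phases to agree, so \(n_c>0\).
By Proposition~\ref{prop:plateau}, the filling is not constant on any subinterval.
\end{proof}

\section{Molecular-Lattice Implementation and Experimental Signatures}
\label{sec:implementation}

\subsection{Conditions on the dressing}

In the notation of Ref.~\cite{Zhang}, the dressed in-plane interaction is proportional to \((a_{d0}+\sqrt3\,a_{d2}\cos2\phi)/R^3\).
The condition \(\Gamma>0\) becomes
\begin{equation}
a_{d0}>-|a_{d2}|/\sqrt3 .
\end{equation}
For the residual \(|a_{d0}|<500a_0\) quoted there, it is guaranteed when \(|a_{d2}|\ge870a_0\).
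The proposed NaCs settings span about \(830a_0\) to \(2340a_0\), so only the weakest could violate it.
A \(1/r^6\) shielding core and the \(1/r^5\) corrections from symmetric Wannier orbitals are included in \(u\).
Ordinary dipoles polarized along \(y\), as studied in Ref.~\cite{Ohgoe}, have \(V_0=-V/3\).
They lie exactly at \(\Gamma=0\), where Proposition~\ref{prop:sharp} permits a jump.

\subsection{Finite samples}

Theorem~\ref{thm:density} constrains histograms of the particle number \(N\).
The pressure \(p_L\) of an \(L\times L\) torus with minimal-image couplings obeys \(|p_L-p|\le\epsilon_L=O(\ln L/L)\), uniformly in \(\mu\) and \(T\).
Indeed, both pressures differ from that of an open box by at most the norm of the boundary couplings per site.
Apply Markov's inequality to \(e^{\pm hN/T}\), whose mean is \(\exp\{L^2[p_L(\mu\pm h)-p_L(\mu)]/T\}\).
For \(0<h<B\) this gives
\begin{multline}
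\mathrm{Prob}\bigl(|N/L^2-n(\mu)|\ge\delta\bigr)\\
\le2\exp\left\{-\frac{L^2}T\bigl[h\delta-h\,w(h)-2\epsilon_L\bigr]\right\}.
\end{multline}
The choice \(h=B\exp(-32B/\Gamma\delta^2)\) makes \(w(h)=\delta/2\).
Two peaks at different fillings therefore cannot persist as \(L\) grows, however finely \(\mu\) is tuned.

This bound becomes effective only when \(\ln L\) is of order \(B/\Gamma\delta^2\).
It does not contradict the data of Ref.~\cite{Zhang} at \(L\le36\), and a laboratory sample may well show an apparent jump.
The isotropic continuum gas has a similar separation of scales~\cite{MB}.
Two diagnostics would test the approach to the thermodynamic limit.
The separation of the peaks in the histogram of \(N/L^2\) must eventually shrink.
For generic interactions, the stripe signal in a window of fixed length, given by the left side of Eq.~\eqref{eq:window}, must become continuous in \(\mu\).

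\section{Discussion and Conclusion}
\label{sec:discussion}

The attraction along \(y\) favors stripes, and the net repulsion between those stripes forbids a density jump at any hopping and temperature.
For the quantum model of Ref.~\cite{Zhang}, this rules out first-order sides of the stripe lobe and any discontinuous onset of the condensate at a plateau edge.
For generic short-range corrections it makes all density correlations continuous in \(\mu\), and superfluid and stripe order of finite strength can then meet only in a supersolid.

Several questions remain open.
We have not proved that the quantum model has superfluid and stripe phases at the same \(t/V\); the evidence for that is numerical~\cite{Zhang}.
Theorem~\ref{thm:supersolid} leaves room for an intermediate state with neither order, and it guarantees a supersolid only at one value of \(\mu\).
A supersolid over an interval of fillings is established here only within Gutzwiller theory.
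Even there we have not determined the width of the interval or shown that the profile is periodic.
Our criterion for superfluidity is the condensate density, and we make no claim about the winding stiffness.
The order of the transition at the lobe tip is also undecided.

The supersolid of Theorem~\ref{thm:gutz} requires no double occupancy, in contrast to the one found in Ref.~\cite{ZhangSoft}.
A Monte Carlo measurement of the superfluid--stripe interface energy would determine the sample size at which the first-order signal should break down, and hence whether a molecular lattice can reach it.

\end{document}
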